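\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On Repeated Minors of Totally Positive Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_d(n)$ be the largest number of equal $d\times d$ minors in a $d\times n$ totally positive matrix. Farber, Ray and Smorodinsky proved that $f_d(n)=O(n^{d-1+\frac1{d+1}})$ and that $f_3(n)=O(n^{11/5})$. We improve these bounds for every $d\ge3$. Our main result goes below $n^{d-1}$, the limit of the point-hyperplane incidence method: $f_d(n)=O(n^{d-1-1/528})$ for all $d\geq575$, and the exponent is at most $d-\frac{22}{21}+O(\frac1d)$. The proof rests on a new forbidden configuration of eight equal minors. For every $d$ we show that $f_d(n)=O(n^{d-1+\frac1{2d-1}})$. For $d=3$ we prove an upper bound of $O(n^{24/11})$ and give a construction with $\Omega(n^2)$ equal minors.
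\end{abstract}

\section{Introduction and preliminaries}

\subsection{Incidences between points and curves}

An \emph{incidence} between a set of points and a family of curves is a point of the set together with a curve of the family that contains it. We use two extensions of the Szemer\'edi--Trotter theorem \cite{ST}. The first is due to Pach and Sharir.

\begin{theorem}[\cite{PS}]\label{ps}
Suppose that any two of $N$ simple plane curves have at most $d-1$ common points, where $d\ge2$ is fixed. Then they have $O(m^{\frac d{2d-1}}N^{\frac{2d-2}{2d-1}}+m+N)$ incidences with any $m$ points.
\end{theorem}

Graphs of continuous functions on $\R$ are \emph{pseudo-parabolas} if any two meet at most twice and cross wherever they meet. Sharpening a result of Marcus and Tardos \cite{MT}, Janzer, Janzer, Methuku and Tardos showed that $N$ pseudo-parabolas can be cut into $O(N^{3/2})$ pseudo-segments. By the standard crossing-number argument (see \cite{ANP}), this gives the following bound.

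\begin{theorem}[\cite{JJMT}]\label{parabolas}
There are $O(m^{2/3}N^{2/3}+m+N^{3/2})$ incidences between $m$ points and $N$ pseudo-parabolas.
\end{theorem}

We also need Matou\v sek's partition theorem. A plane \emph{crosses} a simplex if it meets the simplex without containing it.

\begin{theorem}[\cite{Mat}]\label{partition}
For $1<t\le N/2$, any $N$ points in $\R^3$ can be split into $O(t)$ parts, each with at least $2$ and at most $O(N/t)$ points, and each enclosed in a relatively open simplex, so that every plane crosses $O(t^{2/3})$ of the simplices.
\end{theorem}

\subsection{Totally positive matrices}

A real matrix is \emph{totally positive} (TP) if all its minors are positive. Let $f_d(n)$ be the largest number of equal $d\times d$ minors in a $d\times n$ TP-matrix. After scaling a row, the repeated value may be taken to be $1$. Throughout, $d$ is fixed and implied constants may depend on it.

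Farber, Faulk, Johnson and Marzion \cite{FFJM} studied repeated entries of TP-matrices and raised the question of repeated minors. Farber, Ray and Smorodinsky \cite{FRS} proved that
$$
f_2(n)=\Theta(n^{4/3}),\qquad f_3(n)=O(n^{11/5}),\qquad f_d(n)=O\big(n^{d-\frac d{d+1}}\big),
$$
and asked whether the bound for $d=3$ is tight. We know of no later improvement. Farber and Postnikov \cite{FP} studied the arrangements formed by the smallest and by the largest minors. Do \cite{Do} considered matrices that are only assumed to have distinct columns, and showed that they can have $\Omega(n^{d-2/3})$ unit minors.

The method of \cite{FRS} assigns a hyperplane to every $d-1$ columns and counts incidences between these hyperplanes and the columns. Any general incidence bound is at least the number of hyperplanes, so this method stops at $n^{d-1}$. Our main result, Theorem~\ref{main}, passes this barrier: for every integer $k\ge1$,
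$$
f_d(n)=O\big(n^{d-\frac{22k}{21k+23}}\log n\big)\qquad\text{whenever } d\ge24k-1 .
$$
The exponent is smaller than $d-1$ as soon as $k\ge24$. For the remaining values of $d$ we prove
$$
f_d(n)=O\big(n^{d-1+\frac1{2d-1}}\big),\qquad f_3(n)=O(n^{24/11}),\qquad f_3(n)=\Omega(n^2).
$$
Thus the exponent $11/5$ is not tight, and the barrier $n^{d-1}$ cannot be passed for $d=3$.

We fix some notation. The columns of a $d\times n$ TP-matrix $A$ are $v_1,\dots,v_n$, and $\Delta(I)$ is the minor on a set $I$ of $d$ columns. Place $1,\dots,n$ clockwise on a circle. If $a,a',b,b'$ appear in clockwise order and $R$ is a set of $d-2$ other indices, then the three-term Pl\"ucker relation reads
\begin{equation}\label{plucker}
\Delta(Rab)\,\Delta(Ra'b')-\Delta(Rab')\,\Delta(Ra'b)=\Delta(Raa')\,\Delta(Rbb')>0 .
\end{equation}
Inequalities of this kind were studied by Skandera \cite{Ska} and applied to equal minors in \cite{FP}. We also use \emph{Fekete's criterion} (see \cite[Chapter 2]{Pin}). It says that a matrix with $d$ rows has all its $d\times d$ minors positive if, for every $j\le d$, all its minors on the first $j$ rows and $j$ consecutive columns are positive.

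\subsection{Paper organization}

Section~\ref{sec:curves} replaces the hyperplanes of \cite{FRS} by plane curves and proves the bound for general $d$. Section~\ref{sec:three} treats $3\times n$ matrices. In Section~\ref{sec:forbidden} we exhibit a configuration of equal minors that no TP-matrix contains. In Section~\ref{sec:large} we show that too many equal minors would force this configuration, which proves the main result. These two sections use no incidence theorem. Section~\ref{sec:open} lists what remains open.

\section{Incidences between points and curves and $d\times n$ TP-matrices}\label{sec:curves}

Let $n\ge d$. For a set $I=\{i_1<\dots<i_{d-1}\}$, define the linear functional $\phi_I(v)=\det(v_{i_1},\dots,v_{i_{d-1}},v)$. It vanishes at $v_j$ exactly when $j\in I$, so these functionals are distinct. As in \cite{FRS}, it suffices to count the pairs $(I,j)$ with $\phi_I(v_j)=1$. The next lemma uses Gaussian smoothing, a classical device in total positivity, to make this a planar problem.

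\begin{lemma}\label{curves}
There are continuous functions $g_I:\R\to\R$ with $g_I(j)=\phi_I(v_j)$ for $1\le j\le n$, such that any two of their graphs meet at most $d-1$ times and cross wherever they meet.
\end{lemma}

\begin{proof}
The $n\times n$ matrix $T=(e^{-\lambda(i-j)^2})$ tends to the identity as $\lambda\to\infty$. Fix $\lambda$ so large that $AT^{-1}$ is TP, and call its columns $u_1,\dots,u_n$. The curve $\gamma(t)=\sum_ie^{-\lambda(t-i)^2}u_i$ satisfies $\gamma(j)=v_j$.

By Cramer's rule, any $d+1$ of the $u_i$ satisfy a linear relation whose coefficients alternate in sign. Hence, for a nonzero functional $\phi$, the nonzero sequence $\phi(u_1),\dots,\phi(u_n)$ has at most $d-1$ sign changes. By Descartes' rule for exponential sums,
$$
\phi(\gamma(t))=e^{-\lambda t^2}\sum_i\phi(u_i)e^{-\lambda i^2}e^{2\lambda it}
$$
has at most $d-1$ real zeros, counted with multiplicity.

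On $[0,n+1]$ put $g_I(t)=\phi_I(\gamma(t))+\varepsilon_I\sin\pi t$. If the $\varepsilon_I$ are small, then each difference $g_I-g_J$ still has at most $d-1$ zeros. If they are also generic, then these zeros are simple. Indeed, at an integer this excludes one value of $\varepsilon_J-\varepsilon_I$, and elsewhere it excludes the critical values of $(\phi_I-\phi_J)(\gamma(t))/\sin\pi t$. Finally, restrict the $g_I$ to an interval containing $[1,n]$ at whose endpoints they take distinct values, and extend them by constants.
\end{proof}

\begin{theorem}\label{general}
For every $d\ge2$ we have $f_d(n)=O(n^{d-1+\frac1{2d-1}})$.
\end{theorem}

\begin{proof}
We have $\phi_I(v_j)=1$ if and only if the graph of $g_I$ contains the point $(j,1)$. Apply Theorem~\ref{ps} with $m=n$ and $N\le n^{d-1}$, and note that $d+2(d-1)^2=(d-1)(2d-1)+1$.
\end{proof}

\section{Totally positive matrices $3\times n$}\label{sec:three}

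For $d=3$ the curves of Lemma~\ref{curves} are pseudo-parabolas. We combine Theorem~\ref{parabolas} with a partition of the dual space, as Aronov and Sharir \cite{AS} did for circles.

\begin{theorem}\label{three-upper}
$f_3(n)=O(n^{24/11})$.
\end{theorem}

\begin{proof}
Regard the $N=\binom n2$ functionals $\phi_I$ as points of $\R^3$, and let $h_j$ be the plane $\{\phi:\phi(v_j)=1\}$. Any three of these planes have exactly one common point. Apply Theorem~\ref{partition}. Each simplex contains at least two points, so it lies in at most two of the planes. Such planes contribute at most $2N$ incidences in total.

Suppose that the $i$th simplex is crossed by $m_i$ of the planes, so that $\sum_im_i=O(nt^{2/3})$. We apply Theorem~\ref{parabolas} to the corresponding $m_i$ points $(j,1)$ and $O(N/t)$ curves. By H\"older's inequality, the number of remaining incidences is
$$
\sum_iO\big(m_i^{2/3}(N/t)^{2/3}+m_i+(N/t)^{3/2}\big)=O\big(n^2t^{1/9}+nt^{2/3}+n^3t^{-1/2}\big).
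$$
Take $t=n^{18/11}$.
\end{proof}

The lower bound starts from the cubic $(1,t,t^3)$, whose group law is the classical source of many collinear triples (see \cite{ES}). We place one of three arcs on a rescaled copy of the cubic. The determinant then becomes a monomial, which can be removed by scaling the columns.

\begin{theorem}\label{three-lower}
$f_3(n)=\Omega(n^2)$.
\end{theorem}

\begin{proof}
If $z=x+y$, then
$$
\begin{vmatrix}3&1&1\\x&y&z\\x^3&y^3&z^3\end{vmatrix}
=xyz\big(3(z+y)-(z+x)+(y-x)\big)=6xy^2z .
$$
Let $m=\lceil n/4\rceil$, and let $x\in[1,1.1]$, $y\in[2,2.1]$ and $z\in[3,3.2]$ range over the multiples of $\frac1{10m}$. Form the $3\times(4m+3)$ matrix with columns
$$
(3/x,\,1,\,x^2)^T,\qquad y^{-1}(1/y,\,1,\,y^2)^T,\qquad(1/z,\,1,\,z^2)^T,
$$
listed in increasing order of the parameter. It has $(m+1)^2$ minors equal to $6$, one for each pair $x,y$.

Each column is a positive multiple of some $(g(u),1,u)^T$, where $g(u)=3u^{-1/2}$ on $[1,1.21]$ and $g(u)=u^{-1/2}$ on $[4,\infty)$. Both pieces of $g$ are strictly convex. The first has slopes below $-1$, and the second has slopes at least $-1/16$. The chord across the gap has slope $(1/2-3/1.1)/2.79$, which lies between these two numbers. Hence the points $(u,g(u))$ form a strictly convex chain, and all the $3\times3$ minors are positive.

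Now multiply on the left by the matrix that sends the first three columns to $e_3,-e_2,e_1$, and delete these columns. All $3\times3$ minors are multiplied by the same positive number. Every minor of the remaining matrix, of any order, equals a $3\times3$ minor of the matrix before the deletion. So the remaining matrix is TP. Deleting at most three more columns leaves exactly $n$, and each deleted column belongs to $O(m)$ of our triples.
\end{proof}

\section{A forbidden configuration of equal minors}\label{sec:forbidden}

Fix nonempty intervals $V_1<\dots<V_d$ of column indices, which we call \emph{classes}. A \emph{tuple} is an element $x$ of $V_1\times\dots\times V_d$. A \emph{move} $\xi$ replaces, in each class of a set called its \emph{support}, a given index by another given index. We write $x+\xi$ for the result, $-\xi$ for the reverse move, and $\xi+\eta$ for the union of two moves with disjoint supports.

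A nonempty move is \emph{monotone}, with sign $+$ or $-$, if it increases all the indices that it changes or decreases all of them. A \emph{step} is a move in a single class. For moves with disjoint supports put
$$
\langle\xi,\eta\rangle_x=\log\frac{\Delta(x)\,\Delta(x+\xi+\eta)}{\Delta(x+\xi)\,\Delta(x+\eta)} .
$$
This bracket is symmetric, and it satisfies
$$
\langle\alpha+\beta,\eta\rangle_x=\langle\alpha,\eta\rangle_x+\langle\beta,\eta\rangle_{x+\alpha},\qquad
\langle-\xi,\eta\rangle_{x+\xi}=-\langle\xi,\eta\rangle_x .
$$
Splitting moves into steps and using \eqref{plucker}, we get
\begin{equation}\label{monotone}
\sgn\langle\xi,\eta\rangle_x=\sgn\xi\cdot\sgn\eta\ne0\qquad\text{for monotone $\xi$ and $\eta$.}
\end{equation}

Divide the circle of classes into two arcs $\cA$ and $\cB$, each ordered clockwise. A \emph{sweep} in an arc is a sequence of steps, performed one after another, in distinct classes taken in this order.

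\begin{definition}
A move $\xi=\alpha+\beta$ in one arc is \emph{mixed} if $\alpha$ and $\beta$ are monotone with opposite signs and the support of $\alpha$ precedes that of $\beta$. We call $\alpha$ its \emph{first} part and $\beta$ its \emph{second} part. A monotone move $\theta$ in the other arc, performed from $x$, \emph{favors} $\alpha$ if the number
$$
\sgn\alpha\,\sgn\theta\,\langle\xi,\theta\rangle_x
=|\langle\alpha,\theta\rangle_x|-|\langle\beta,\theta\rangle_{x+\alpha}|
=|\langle\alpha,\theta\rangle_{x+\beta}|-|\langle\beta,\theta\rangle_x|
$$
is positive, and it \emph{favors} $\beta$ if this number is negative. We add the word \emph{weakly} to allow the value zero.
\end{definition}

This number does not change if $\xi$ or $\theta$ is reversed, with the base point shifted accordingly. It is additive over the steps of $\theta$. In particular, if $\theta$ weakly favors a part, then so does one of its steps.

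\begin{lemma}\label{crossing}
Let $\xi$ be a mixed move in $\cA$. If a step of a sweep in $\cB$ weakly favors the first part of $\xi$, then every later step favors the first part.
\end{lemma}

\begin{proof}
It suffices to consider two consecutive steps $\theta_1,\theta_2$. Let $Q_0,Q_1,Q_2$ be the successive sets of indices in $\cB$. Perform $\xi$ as a sweep, with successive sets of indices $P_0,\dots,P_m$ in $\cA$, and let $\epsilon_i$ be the sign of its $i$th step. Put $\Delta_{ij}=\Delta(P_i\cup Q_j)$, $P_i^+=P_{i-1}\cup P_i$ and $P_i^-=P_{i-1}\cap P_i$, and define $Q_j^{\pm}$ in the same way. By \eqref{plucker},
$$
\Delta_{i-1,j-1}\Delta_{ij}-\Delta_{i-1,j}\Delta_{i,j-1}=\epsilon_i\,\sgn(\theta_j)\,\nu_{ij},
\quad\text{where }\ \nu_{ij}=\Delta(P_i^+\cup Q_j^-)\,\Delta(P_i^-\cup Q_j^+).
$$
The set $P_{i+1}^+$ arises from $P_i^+$ by moving one element clockwise within the arc. The set $P_{i+1}^-$ arises from $P_i^-$ by moving one element counterclockwise. The same holds for the sets $Q_j^\pm$. Applying \eqref{plucker} to each of the two factors of $\nu_{ij}$, we see that $\nu_{i2}/\nu_{i1}$ is strictly decreasing in $i$.

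Now telescope the ratios $\Delta_{i0}/\Delta_{i1}$ and $\Delta_{i2}/\Delta_{i1}$ from $i=0$ to $i=m$. This shows that, for $j=1,2$, the number $\sgn(\theta_j)\langle\xi,\theta_j\rangle$, evaluated at the start of $\theta_j$, has the same sign as
$$
\sum_{i=1}^m\frac{\epsilon_i\,\nu_{ij}}{\Delta_{i-1,1}\,\Delta_{i1}} .
$$
Passing from $j=1$ to $j=2$ multiplies the terms by positive, strictly decreasing factors. The terms of the first part of $\xi$ come first and have one sign, and the remaining terms have the other sign. So if the former weakly outweigh the latter for $j=1$, then they strictly outweigh them for $j=2$.
\end{proof}

\begin{lemma}\label{exchange}
Let $\xi=\alpha+\beta$ be mixed in $\cA$, let $\eta=\alpha'+\beta'$ be mixed in $\cB$, and suppose that $\langle\xi,\eta\rangle_x=0$. Perform $\eta$ as a sweep from $x$.
\begin{enumerate}
\item[(a)] If every step favors $\alpha$, then $\alpha$, performed from $x$, favors $\alpha'$.
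\item[(b)] If every step favors $\beta$, then $\beta$, performed from $x+\alpha$, favors $\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) by reflecting the circle and reversing both moves. To prove (a), put $s=\sgn\alpha\,\sgn\alpha'$ and suppose that $s\langle\alpha,\eta\rangle_x\le0$.

Run the sweep continuously, letting the column in each step slide along the segment from its old position to its new one. By \eqref{monotone} we have $s\langle\alpha,\alpha'\rangle_x>0$. Hence some initial portion $\eta^*$ of the sweep, extending strictly beyond $\alpha'$, satisfies $\langle\alpha,\eta^*\rangle_x=0$.

The last step of $\eta^*$ may be incomplete. Lemma~\ref{crossing} still applies to $\eta^*$, for the following reason. Its proof uses only the positivity of the $d\times d$ minors on the columns that occur. There are at most two such columns in each class, and sliding one of them part of the way towards the other preserves this positivity.

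Thus $\eta^*$ is mixed, and $\alpha$ weakly favors its first part. By Lemma~\ref{crossing} with the arcs interchanged, $\beta$ favors its first part, that is, $s\langle\beta,\eta^*\rangle_{x+\alpha}<0$. Therefore $s\langle\xi,\eta^*\rangle_x<0$.

Each remaining step of $\eta$ has sign $-\sgn\alpha'$ and favors $\alpha$, so it contributes a negative amount to $s\langle\xi,\eta\rangle_x$. So does the rest of an incomplete step, because a ratio of two positive affine functions is monotone along a segment. Hence $s\langle\xi,\eta\rangle_x<0$, a contradiction.
\end{proof}

Now fix twelve sets of classes, called \emph{blocks}, that lie in disjoint arcs in the clockwise order
$$
X_1,Y_1,Z_1,\ X_2,Y_2,Z_2,\ X_3,Y_3,Z_3,\ X_4,Y_4,Z_4 .
$$
A nonempty move is \emph{admissible} on a pair of blocks if it is supported in their union and is empty or monotone on each of them. Such a move is either monotone or mixed.

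\begin{definition}
A \emph{square} is a triple $(x,\xi,\xi')$, where $\xi$ is admissible on $(X_1,X_3)$, $\xi'$ is admissible on $(X_2,X_4)$, and
$$
\Delta(x)=\Delta(x+\xi)=\Delta(x+\xi')=\Delta(x+\xi+\xi')=1 .
$$
Write $\xi=\alpha_1+\alpha_3$ and $\xi'=\alpha_2+\alpha_4$, with $\alpha_i$ supported in $X_i$, and put
\begin{align*}
w_1&=|\langle\alpha_1,\alpha_2\rangle_x|, & w_2&=|\langle\alpha_3,\alpha_2\rangle_{x+\alpha_1}|,\\
w_3&=|\langle\alpha_3,\alpha_4\rangle_{x+\alpha_1+\alpha_2}|, & w_4&=|\langle\alpha_1,\alpha_4\rangle_{x+\alpha_2}| .
\end{align*}
The \emph{type} of the square is the least $s$ for which $w_s$ is maximal.
\end{definition}

\begin{theorem}\label{forbidden}
There are no two squares $(x,\xi,\xi')$ and $(x+\eta,\xi,\xi')$ of the same type $s$ with $\eta$ admissible on $(Y_s,Z_s)$.
\end{theorem}

\begin{proof}
Suppose that two such squares exist. We use only that $w_s$ is maximal in both. Replacing $(x,\xi,\xi')$ by $(x+\xi,\xi',-\xi)$, and shifting the subscripts of the blocks by one, shifts $w_1,\dots,w_4$ cyclically. So we may assume that $s=1$. By \eqref{monotone} we then have $w_1>0$, so $\alpha_1$ and $\alpha_2$ are nonempty. Put $y=x+\eta$, and perform $\eta$ from $x$ as a sweep through $Y_1$ and then $Z_1$.

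\emph{If $\xi$ is mixed, then every step of $\eta$ favors $\alpha_1$.} Let $\cA$ run clockwise from $X_3$ to $X_1$, so that $\alpha_1$ is the second part of $\xi$. Consider the sweep $x\to y\to y+\alpha_2$ in the complementary arc. Since $w_1\ge w_2$ in the square at $y$, some step of $\alpha_2$ weakly favors $\alpha_1$. By Lemma~\ref{crossing}, all earlier steps favor $\alpha_1$.

\emph{If $\xi'$ is mixed, then every step of $\eta$ favors $\alpha_2$.} Let $\cA$ run clockwise from $X_2$ to $X_4$, so that $\alpha_2$ is the first part of $\xi'$. Consider the sweep $x+\alpha_1\to x\to y$. Since $w_1\ge w_4$ in the square at $x$, some step of $-\alpha_1$ weakly favors $\alpha_2$. By Lemma~\ref{crossing}, all later steps favor $\alpha_2$.

Since all eight minors equal $1$, we have
$$
\langle\xi,\xi'\rangle_x=\langle\xi,\eta\rangle_x=\langle\xi',\eta\rangle_x=0 .
$$
By \eqref{monotone}, at least one of $\xi,\xi'$ is mixed. All the steps of $\eta$ favor the same part of this move, and the bracket with $\eta$ vanishes, so $\eta$ cannot be monotone. Hence $\eta$ is mixed.

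Now let $\cB$ run from $Y_1$ to $Z_1$. In the complementary arc $\cA$, the blocks $X_i$ appear in the order $X_2,X_3,X_4,X_1$. Define two monotone moves, both performed from $x$.
\begin{itemize}
\item If $\xi'$ is mixed, let $\theta'=\alpha_2$. By Lemma~\ref{exchange}(a), it favors the first part of $\eta$. Otherwise let $\theta'=\xi'$, which weakly favors both parts.
\item If $\xi$ is mixed, let $\theta=\alpha_1$. By Lemma~\ref{exchange}(b), applied to $-\xi$ at $x+\xi$, it favors the second part of $\eta$. Otherwise let $\theta=\xi$, which weakly favors both parts.
\end{itemize}
At least one of $\xi,\xi'$ is mixed, so the support of $\theta'$ precedes that of $\theta$ in $\cA$. Hence $x+\theta'\to x\to x+\theta$ can be performed as a sweep. In this sweep, a step that weakly favors the first part of $\eta$ comes before a step that weakly favors the second part. This contradicts Lemma~\ref{crossing}.
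\end{proof}

\section{Repeated minors for large $d$}\label{sec:large}

We find the configuration of Theorem~\ref{forbidden} by repeatedly pairing tuples whose indices are close to each other. The idea of restricting the Cauchy--Schwarz inequality to nearby pairs comes from the work of Solymosi and Zahl \cite{SZ} on the Elekes--Szab\'o problem.

\subsection{Two counting lemmas}

The columns of a TP-matrix need not lie on an algebraic curve of bounded degree. The first lemma shows that, for multilinear equations, they behave as if they did. It replaces the cell-crossing bounds that are used for semialgebraic hypergraphs \cite{Do,TY}.

\begin{lemma}\label{zeros}
Let $G$ be a nonzero multilinear form in $b\le d$ vectors of $\R^d$, and cut $\{1,\dots,n\}$ into $t$ intervals. Then only $O(t^{b-1})$ of the $t^b$ products of intervals contain a solution $(j_1,\dots,j_b)$ of $G(v_{j_1},\dots,v_{j_b})=0$.
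\end{lemma}

\begin{proof}
For each of the intervals $I$, let $\Gamma_I$ be the set of vectors $w$ such that the hypothesis of Fekete's criterion still holds after all the columns of $I$ are replaced by the single column $w$. This is an open convex cone, defined by at most $d^2$ linear inequalities, and it contains $v_j$ for every $j\in I$.

Suppose that $d$ of the intervals are pairwise separated by at least $d-1$ columns. Replace each of them by a vector from its cone. No $d$ consecutive columns include two of the new vectors, so Fekete's criterion applies, and the new vectors are linearly independent. Grouping the intervals by their position modulo $d$, we conclude that a hyperplane through the origin meets at most $d(d-1)$ of the cones.

The closure of $\Gamma_I$ is generated by $O(1)$ vectors, and the columns of $I$ lie in its interior. Perturb these generators slightly into $\Gamma_I$, independently for each argument $i\le b$ of $G$. This gives sets $W_{i,I}\subset\Gamma_I$ of size $O(1)$ such that each column of $I$ is a nonnegative combination of $W_{i,I}$. For a generic perturbation, $G$ has no zero on any product $W_{1,I_1}\times\dots\times W_{b,I_b}$.

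If $I_1\times\dots\times I_b$ contains a solution, then by multilinearity $G$ takes both signs on this product. So $G$ takes opposite signs at two of its elements that differ in only one argument, say the $i$th. There are $O(t^{b-1})$ choices for $i$, the other intervals and the other vectors. For each choice, $G$ is a nonzero functional of its $i$th argument, and its kernel meets $\Gamma_{I_i}$. This leaves $O(1)$ choices for $I_i$.
\end{proof}

Call a set of $b$-tuples of indices \emph{thin} if it consists of solutions of an equation as in Lemma~\ref{zeros}. We obtain thin sets as follows. Let $\xi$ be a nonempty move, let the coordinates of $x$ vary in $b$ classes outside its support, and fix the other coordinates. Then the solutions of $\Delta(x)=\Delta(x+\xi)$ form a thin set. Indeed, $\Delta(x)-\Delta(x+\xi)$ is multilinear in the $b$ varying columns. It is a nonzero form, because substituting for one of them a column introduced by $\xi$ kills the second term but not the first.

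Let $r,\ell,k$ be positive integers with $N=r\ell\ge n$, and suppose that each block consists of $k$ classes. A \emph{state} of a block is a point of $[N]^k$, where $[N]=\{1,\dots,N\}$. Cutting $[N]$ into $r$ intervals of length $\ell$ divides the states into $r^k$ \emph{cells}, each of size $K=\ell^k$. A subset of a product of such state spaces is \emph{$\delta$-sparse} if, whenever the states of all blocks but one are fixed, it has at most $\delta K$ elements in each cell of the remaining block.

\begin{lemma}\label{moves}
There is a constant $C_1\ge1$, depending only on $d$ and $k$, with the following property. For every integer $1\le m\le r$ there are weights $\mu_m(u,u')\ge0$ on the pairs of states $u,u'\in[N]^{2k}$ of two blocks such that:
\begin{enumerate}
\item[(a)] $\mu_m(u,u')>0$ only if $u\to u'$ is admissible, and $\sum_{u'}\mu_m(u,u')\le3$ for every $u$;
\item[(b)] if $S\subset[N]^{2k}$ is $\delta$-sparse, and either $S$ is thin or $m=r$, then
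$$
\sum_{u,u'\in S}\mu_m(u,u')\ \ge\ \frac{\delta}{m^2}\Big(|S|-\frac{C_1\,\delta N^{2k}}{rm}\Big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Group the cells of each block into \emph{boxes} by cutting $[N]$ into intervals of length $m\ell$, the last of which may be shorter. Split each box into at most $km^{k-1}$ \emph{chains} of at most $m$ cells, running in the direction $(1,\dots,1)$. Two states in different cells of one chain differ by a monotone move.

For states $P,P'$ of one block, put $\kappa(P,P')=1$ if $P=P'$, put $\kappa(P,P')=1/(mK)$ if they lie in different cells of one chain, and put $\kappa(P,P')=0$ otherwise. For $u=(P,Q)$ and $u'=(P',Q')$ with $u\ne u'$, let $\mu_m(u,u')=\kappa(P,P')\kappa(Q,Q')$, and let $\mu_m(u,u)=0$. Then (a) holds.

Consider a product $U\times W$ of two chains that contains $s\ge12\delta K^2$ points of $S$. We claim that the pairs of these points have total weight at least $s\delta/m^2$.

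Suppose first that no set of the form $c\times W$ or $U\times c$, with $c$ a cell, contains more than $s/3$ of the points. Then each point has at least $s/3$ partners of weight $(mK)^{-2}$, and the claim follows.

Otherwise, by symmetry, some $c\times W$ contains $s'>s/3$ of the points. Let $s_P$ be the number of them in $\{P\}\times W$. By sparseness and the Cauchy--Schwarz inequality, the weight is at least
$$
\frac1{mK}\sum_{P\in c}s_P(s_P-\delta K)\ \ge\ \frac{s'}{mK}\Big(\frac{s'}K-\delta K\Big)\ \ge\ \frac{s\delta}m .
$$
This proves the claim.

The set $S$ meets $O((r/m)^{2k-1})$ products of two boxes. This is Lemma~\ref{zeros} if $S$ is thin, and it is trivial if $m=r$. Hence $S$ meets $O(r^{2k-1}/m)$ products of two chains. Those with fewer than $12\delta K^2$ points contain $O(\delta N^{2k}/(rm))$ points in total. Summing the claim over the others gives (b).
\end{proof}

\subsection{Repeated minors}

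\begin{theorem}\label{main}
Let $k\ge1$ and $d\ge24k-1$. Then $f_d(n)=O\big(n^{d-\frac{22k}{21k+23}}\log n\big)$.
\end{theorem}

\begin{proof}
Put $D=12k$. In a set of indices $i_1<\dots<i_d$, fix $i_2,i_4,\dots,i_{2D-2}$ and all $i_j$ with $j\ge2D$. There are $O(n^{d-D})$ ways to do this. The other $D$ indices then range over disjoint intervals. Take these intervals as classes, and let each fixed index be a class of size one. Group the $D$ intervals consecutively into twelve blocks of size $k$. Put
$$
r=\big\lceil n^{\frac{21k}{21k+23}}\big\rceil,\qquad
\ell=\big\lceil n^{\frac{23}{21k+23}}\big\rceil,\qquad
q=C_0\,r^{-1/21},\qquad p=q/r .
$$
Here $C_0$ is a large constant and $n$ is large in terms of $C_0$, so that $q\le1$. The constants implied by $O$, $\Omega$ and $\Theta$ in Steps 1--4 do not depend on $C_0$. Note that $N=\Theta(n)$ and $K=\Theta(r^{23/21})$, so that
\begin{equation}\label{size}
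p^2rK=\Theta(C_0^2).
\end{equation}
Let $E\subset[N]^D$ be the set of tuples with $\Delta(x)=1$. It suffices to prove that $|E|=O(pN^D\log n)$.

For $x\in E$ and a block $X$, let $\delta_X(x)K$ be the number of elements of $E$ that agree with $x$ outside $X$ and lie in the same cell of $X$ as $x$. This number is between $1$ and $K$. Suppose that $|E|$ exceeds a large multiple of $pN^D\log n$. By the pigeonhole principle, there are a block $X$, a number $\delta$ and a set $E'\subset E$ of size $\lceil pN^D\rceil$ such that
$$
\delta/2<\delta_X(x)=\max_{X'}\delta_{X'}(x)\le\delta\qquad\text{for all }x\in E' .
$$
In particular, $E'$ is $\delta$-sparse. Label the blocks cyclically as in Section~\ref{sec:forbidden}, in such a way that $X=X_2$.

\medskip
\emph{Step 1: a lower bound on $\delta$.} Put $L=N^k=r^kK$. Fix the states of all blocks but two so that the resulting slice of $E'$ has density at least $p$. The slice contains a bipartite graph with $L$ vertices on each side and $\lceil pL^2\rceil$ edges. The common neighbors of two distinct vertices form a thin set, so they lie in $O(r^{k-1})$ cells.

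We count the $4$-cycles $PQP'Q'$ in which $P$ and $P'$ are distinct vertices in the same cell of the first side. Since $pL$ is large, there are $\Omega(p^2L^3)$ paths $QPQ'$ with $Q\ne Q'$. They fall into $O(L^2r^{k-1})$ groups according to $Q$, $Q'$ and the cell of $P$. The average size of a group is $\Omega(p^2rK)$, which is at least $2$ by \eqref{size}. By convexity, the number of cycles is $\Omega(p^4L^3rK)$.

On the other hand, there are $O(pL^2)$ choices for the edge $PQ$, then at most $\delta K$ choices for $P'$, and then $O(r^{k-1}\delta K)$ choices for $Q'$. So the number of cycles is $O(pL^3\delta^2K/r)$. Comparing the two bounds gives
\begin{equation}\label{delta}
\delta=\Omega(p^{3/2}r)=\Omega(q^{3/2}r^{-1/2}).
\end{equation}
Together with \eqref{size}, this shows that $\delta K=\Omega(p^{-1/2})$, so $\delta K\ge4$.

\medskip
\emph{Step 2: the first move.} For each $x\in E'$ there are between $\delta K/4$ and $\delta K$ nonempty moves $\zeta$ within its cell of $X_2$ such that $x+\zeta\in E$. Group the pairs $(x,\zeta)$ according to $\zeta$ and the coordinates of $x$ outside $X_1\cup X_3$. There are at most $N^{D-2k}K$ groups, and their total size is at least $pN^D\delta K/4$. Each group is a thin, $\delta$-sparse set of states of $(X_1,X_3)$.

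Apply Lemma~\ref{moves} to each group, with $m_1=\lceil8C_1/q\rceil\le r$. The total weight obtained is at least
$$
\frac\delta{m_1^2}\Big(\frac{pN^D\delta K}4-\frac{C_1\delta N^DK}{rm_1}\Big)\ \ge\ \frac{\delta^2KpN^D}{8m_1^2}.
$$
Let $M_1$ be the total $\mu_{m_1}$-weight of the pairs $x,x+\xi\in E'$ with $\xi$ admissible on $(X_1,X_3)$. Each such pair was counted for at most $\delta K$ moves $\zeta$. Therefore
$$
M_1=\Omega(q^2\delta\,pN^D).
$$

\medskip
\emph{Step 3: the second move.} Group the pairs $(x,x+\xi)$ according to the coordinates of both tuples outside $X_2\cup X_4$. Each group is a thin, $\delta$-sparse set of states of $(X_2,X_4)$. All its pairs have the same weight, which we call the weight of the group. By Lemma~\ref{moves}(a), these weights add up to at most $3N^{D-2k}$.

Apply Lemma~\ref{moves} to each group, with $m_2=\lceil C_2/q^3\rceil\le r$, where $C_2$ is a large constant independent of $C_0$. Let $M_2$ be the total weight of the squares $(x,\xi,\xi')$ whose four tuples lie in $E'$. Here the weight of a square is the $\mu_{m_1}$-weight of $\xi$ times the $\mu_{m_2}$-weight of $\xi'$. Then
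$$
M_2\ \ge\ \frac\delta{m_2^2}\Big(M_1-\frac{3C_1\delta N^D}{rm_2}\Big)\ \ge\ \frac{\delta M_1}{2m_2^2}=\Omega(q^8\delta^2pN^D).
$$

\medskip
\emph{Step 4: there are few squares.} Fix a type $s$. Group the squares of type $s$ according to $\xi$, $\xi'$ and the coordinates of $x$ outside $Y_s\cup Z_s$. The weights of the groups add up to at most $9N^{D-2k}$. Each group is a $\delta$-sparse set of states of $(Y_s,Z_s)$. By Theorem~\ref{forbidden}, no two of its elements differ by an admissible move. So Lemma~\ref{moves} with $m=r$ shows that each group has at most $C_1\delta N^{2k}/r^2$ elements. Hence
$$
M_2\le36\,C_1\,\delta N^D/r^2 .
$$

Steps 3 and 4 give $q^9\delta=O(1/r)$. By \eqref{delta}, it follows that $q^{21/2}=O(r^{-1/2})$, that is, $C_0=O(1)$. This is a contradiction if $C_0$ is large enough.
\end{proof}

\begin{corollary}\label{below}
For every $d\ge575$ we have $f_d(n)=O(n^{d-1-1/528})$. For every $\varepsilon>0$ and all sufficiently large $d$ we have $f_d(n)=O(n^{d-22/21+\varepsilon})$.
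\end{corollary}

\begin{proof}
For $k=24$ we have $\frac{22k}{21k+23}=1+\frac1{527}$. For the second statement, take $k=\lfloor(d+1)/24\rfloor$.
\end{proof}

\begin{remark}
A $d\times n$ TP-matrix has at least $\binom nd/f_d(n)$ distinct $d\times d$ minors. For $d\ge575$ this is $\Omega(n^{1+1/528})$, which improves the linear bound of \cite{FRS}.
\end{remark}

\section{Discussion and open problems}\label{sec:open}

We have not determined the order of $f_d(n)$ for any $d\ge3$. For $d=3$ the exponent lies between $2$ and $2+\frac2{11}$, and we suspect that $f_3(n)=n^{2+o(1)}$. Chan and Zheng \cite{CZ} recently cut circles and parabolas into fewer than $N^{3/2}$ pseudo-segments. Their argument uses the algebraic nature of these curves. A version of it for the curves of Lemma~\ref{curves} would be a natural route to improving Theorem~\ref{three-upper}.

We now know that $f_d(n)=\Omega(n^{d-1})$ for $d=2,3$, while $f_d(n)=o(n^{d-1})$ for $d\ge575$. Where does the change occur? We expect it at $d=4$, but we cannot prove the bound $o(n^{d-1})$ for any $d$ between $4$ and $574$. The constants $575$ and $22/21$ come from the counting in Section~\ref{sec:large}, and there is no reason to think that they are optimal.

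For large $d$ the gap remains wide, since we know no construction with more than quadratically many equal minors. Is it true that for every $C$ there is a $d$ with $f_d(n)=O(n^{d-C})$? Theorem~\ref{forbidden} uses only the three-term relation \eqref{plucker}. It would be interesting to find further forbidden configurations that draw on the longer Pl\"ucker relations.

\end{document}
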